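\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}

\title{Double roots and torsion in $sl_N$-link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Khovanov's $sl_3$-homology has a direct summand $\bZ/3$ for
every nontrivial knot which is alternating, or more generally adequate, and
for every knot of unknotting number one. For the same knots, and every
$N\geq 2$, the integral $sl_N$-homology has $p$-torsion for each prime $p$
dividing $N$. These results follow from a lower bound on the number of
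torsion summands in terms of Khovanov homology. The bound comes from the
universal $sl_N$-homology at a polynomial with a double root.
\end{abstract}

\maketitle

\section{Introduction}

Shumakovitch~\cite{Sh} conjectured that the integral Khovanov homology of
every nontrivial knot has $2$-torsion, and proved this for alternating
knots. Further cases were settled by Asaeda and Przytycki~\cite{AP},
Przytycki and Sazdanovi\'c~\cite{PS}, Gujral and Wang~\cite{GW} and
Cheng~\cite{Ch1}. A proof for all knots has just appeared in~\cite{Ch2}.

Much less is known about Khovanov's $sl_3$-homology~\cite{Kh3} and the
integral forms of Khovanov and Rozansky's $sl_N$-homology~\cite{KR}.
Vaz~\cite{Va} found torsion of order $N$ for the torus links $T(2,m)$.
Lewark~\cite{Le} computed the $sl_3$-homology of the prime knots with at
most twelve crossings and found $3$-torsion in all of them. This suggests
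that the $sl_N$-homology of a nontrivial knot has $p$-torsion for each
prime $p$ dividing $N$.

We do not prove this for all knots. We prove it, for all $N$ and $p$, for
the nontrivial knots in the following three classes:
\begin{itemize}
\item adequate knots, which include all alternating knots;
\item knots of unknotting number one;
\item ribbon knots of fusion number one.
\end{itemize}
For $N=3$ we obtain a direct summand $\bZ/3$ in each case. For the last two
classes there are at least $(d-1)/2$ such summands, where $d$ is the rank of
the reduced Khovanov homology. To our knowledge these results are new for
every $N\geq 3$.

In the first part of the paper we work with the universal theory, which
depends on a monic polynomial $f$ of degree $N$. Mackaay and Vaz~\cite{MV}
constructed it for $N=3$ and discovered that a double root of $f$
contributes a copy of Khovanov homology. Rose and Wedrich~\cite{RoW,We}
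extended this to all $N$. Their theorems are over $\bC$, but by
semicontinuity they give a lower bound at a multiple root in any
characteristic. We also compare a knot with the links obtained by switching
or smoothing one crossing. Maps of this kind were used by Alishahi and
Dowlin~\cite{AD}, and the idea of using them to find torsion is due to
Gujral and Wang~\cite{GW}, for $N=2$.

In the second part we apply this to Gornik's polynomial
$T^N-X^N$~\cite{Go}. Modulo a prime $p$ dividing $N$, its root $T=X$ is a
multiple root. It follows that $X^{N-1}$ acts with large rank on the
undeformed homology modulo $p$. For prime $N$, Wang~\cite{Wa} showed by a
different method that this homology splits into copies of the reduced
homology. On the other hand, $NX^{N-1}$ factors through the homology of any
link $L$ obtained from the knot $K$ by switching or smoothing a crossing.
Comparing the two facts gives our main result, theorem~\ref{thm:main}:
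$$s^i_p(K)+s^{i+1}_p(K)\;\geq\;\dim\Khr{}^i(K;\bQ)-\dim H^i_N(L;\bF_p).$$
Here $s^i_p(K)$ counts the cyclic summands of $H^i_N(K;\bZ)$ whose order is
a power of $p$ dividing $N$.

We assume familiarity with webs and foams. The facts about them that we use
are listed in subsection~\ref{ssec:facts}.

\section{The universal complex}

\subsection{Conventions}\label{ssec:facts}

Fix $N\geq 2$ and put
$$R=\bZ[a_1,\dots,a_N],\qquad f(T)=T^N-a_1T^{N-1}-\dots-a_N,\qquad
A=R[X]/(f(X)).$$
Eliminating $a_N$ identifies $A$ with $\bZ[X,a_1,\dots,a_{N-1}]$.

For an oriented link diagram $D$, let $C(D)$ be the universal
$sl_N$-complex over $R$. It is defined by Robert and Wagner's foam
evaluation~\cite{RW}, and its homotopy type is a link invariant~\cite{ETW}.
For $N=3$ one can equally use the complex of~\cite{MV}. We only use the
homological grading. The oriented smoothing of a crossing has degree $0$.
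The resolution with a thick edge has degree $1$ for a positive crossing and
degree $-1$ for a negative one. Thus $C(D)$ lies in degrees
$-n_-,\dots,n_+$, where $n_\pm$ are the numbers of positive and negative
crossings.

Mark a point of $D$ and let $X$ act by a dot at that point. This makes
$C(D)$ a complex of $A$-modules. Setting all $a_j$ equal to zero gives the
undeformed complex $\overline C(D)$, which is a complex of
$\bZ[X]/(X^N)$-modules. If $D$ represents $L$, we write
$$H^i_N(L;\Lambda)=H^i\bigl(\overline C(D)\otimes_{\bZ}\Lambda\bigr).$$
For $N=3$ this is the homology of~\cite{Kh3}. We write $\Khr$ for reduced
Khovanov homology, with the same convention for the homological degree.

We need three known facts.

\begin{enumerate}
\item[(F1)] Each chain group of $C(D)$ is a finitely generated free
$A$-module.
\item[(F2)] Dots on the same component of $D$ give homotopic endomorphisms
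of $C(D)$.
\item[(F3)] Let $D$ represent a knot $K$. Suppose that a homomorphism
$A\to\bC$ sends $X$ to $\alpha$ and $f$ to
$(T-\alpha)^2\prod_{j=1}^{N-2}(T-\beta_j)$, where $\alpha$ and the $\beta_j$
are distinct. Then
$$H^i\bigl(C(D)\otimes_A\bC\bigr)\cong\Khr{}^i(K;\bC).$$
\end{enumerate}

Fact (F1) holds because a web cut open at the marked point is isomorphic to
a direct sum of shifted copies of a single strand. In (F2) the homotopy
which moves a dot through a crossing is, up to sign, the zip or unzip foam
running against the differential. For these two facts
see~\cite{RW,ETW,Wa}. Fact (F3) is the reduced form, due to
Wedrich~\cite{We}, of the decomposition theorems of~\cite{MV,RoW}.

\subsection{Multiple roots}

\begin{lem}\label{lem:multiple}
Let $D$ represent a knot $K$, let $k$ be any field, and let $A\to k$ be a
ring homomorphism which sends $f'(X)$ to zero. Then
$$\dim_k H^i\bigl(C(D)\otimes_A k\bigr)\geq\dim\Khr{}^i(K;\bQ)$$
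for every $i$.
\end{lem}

\begin{proof}
The variable $a_{N-1}$ occurs in $f'(X)$ with coefficient $-1$. Hence
$$S=A/(f'(X))\cong\bZ[X,a_1,\dots,a_{N-2}]$$
is a domain. Let $Q$ be its field of fractions. By (F1) the differentials
of $C(D)\otimes_AS$ are matrices over $S$, and the given homomorphism
factors through $S$. A minor which vanishes in $S$ also vanishes in $k$.
So the rank of each differential over $k$ is at most its rank over $Q$, and
$$\dim_kH^i\bigl(C(D)\otimes_Ak\bigr)\geq
\dim_QH^i\bigl(C(D)\otimes_AQ\bigr).$$

Over $S$ we have $f(T)=(T-X)^2g(T)$, with $g$ monic of degree $N-2$. The
ring $S$ is generated by $X$ and the $N-2$ non-leading coefficients of $g$,
so these elements are algebraically independent. Choose an embedding
$Q\subset\bC$. The roots of $g$ are then simple and different from $X$.
By (F3), the right-hand side above equals $\dim\Khr{}^i(K;\bQ)$.
\end{proof}

\subsection{Switching and smoothing a crossing}

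\begin{defn}
A link $L$ is \emph{adjacent} to a knot $K$ if it can be obtained from some
diagram of $K$ by switching one crossing, or by replacing one crossing by
its oriented smoothing.
\end{defn}

\noindent Any oriented band move on $K$ becomes the smoothing of a crossing
in a suitable diagram, so its result is adjacent to $K$.

\begin{lem}\label{lem:factor}
Let $L$ be adjacent to a knot $K$. For every $i$ and every coefficient ring
$\Lambda$, the endomorphism $NX^{N-1}$ of $H_N^i(K;\Lambda)$ factors
through $H^i_N(L;\Lambda)$.
\end{lem}

\begin{proof}
Let $D_+$, $D_-$, $D_0$ and $D_\bullet$ agree outside a disk, in which they
contain a positive crossing, a negative crossing, the oriented smoothing
and the thick edge, respectively. Order this crossing last. Then $C(D_+)$
and $C(D_-)$ are the total complexes of
$$C(D_0)\xrightarrow{\ z\ }C(D_\bullet)\qquad\text{and}\qquad
C(D_\bullet)\xrightarrow{\ u\ }C(D_0),$$
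where $z$ and $u$ are the zip and unzip maps. In both cases the homological
degree of $C(D_0)$ is not shifted.

Let $x$ and $y$ be the dots on the two strands entering the disk, and
consider the polynomial
$$\Delta=\frac{f(x)-f(y)}{x-y}.$$
It commutes with $z$ and $u$. It acts as zero on $C(D_\bullet)$: in every
coloring which contributes to the evaluation of a closed foam, the two thin
facets meeting a thick facet are colored by different roots of $f$, and
$\Delta$ vanishes at such a pair. Consequently
\begin{equation}\label{eq:kill}
z\Delta=0\qquad\text{and}\qquad\Delta u=0.
\end{equation}

Let $\pi_\pm\colon C(D_\pm)\to C(D_0)$ and $j_\pm\colon C(D_0)\to C(D_\pm)$
be the projections and inclusions of graded modules. The maps $\pi_+$ and
$j_-$ are chain maps. By (\ref{eq:kill}), so are $j_+\Delta$,
$\Delta\pi_-$ and $j_+\Delta\pi_-$. Since $\Delta$ vanishes on
$C(D_\bullet)$, we have
\begin{align*}
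(j_+\Delta)\,\pi_+&=(j_+\Delta\pi_-)(j_-\pi_+)=\Delta
&&\text{on }C(D_+),\\
j_-\,(\Delta\pi_-)&=(j_-\pi_+)(j_+\Delta\pi_-)=\Delta
&&\text{on }C(D_-).
\end{align*}
Thus the endomorphism $\Delta$ of $C(D_\pm)$ factors through $C(D_0)$, and
also through $C(D_\mp)$, by chain maps of homological degree zero.

Now set all $a_j$ equal to zero, so that
$\Delta=\sum_{m=0}^{N-1}x^my^{N-1-m}$. If $D_\pm$ represents a knot, then
$x$ and $y$ both act on its homology as $X$, by (F2). So $\Delta$ acts as
$NX^{N-1}$.
\end{proof}

\section{Torsion}

Throughout this section $p$ is a prime dividing $N$, and $p^r$ is the
largest power of $p$ dividing $N$.

\subsection{Gornik's deformation modulo $p$}

Let $D$ represent a knot $K$. Define $A\to\bF_p[X]$ by
$$X\mapsto X,\qquad a_1,\dots,a_{N-1}\mapsto 0,\qquad a_N\mapsto X^N,$$
so that $f$ is sent to $T^N-X^N$. Put
$$G(D)=C(D)\otimes_A\bF_p[X].$$
The undeformed complex modulo $p$ is a quotient of this one:
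\begin{equation}\label{eq:quotient}
\overline C(D)\otimes\bF_p\cong G(D)/X^NG(D).
\end{equation}

\begin{lem}\label{lem:summand}
The complex $G(D)$ has a direct summand with zero differential which, in
each degree $i$, is free over $\bF_p[X]$ of rank at least
$\dim\Khr{}^i(K;\bQ)$.
\end{lem}

\begin{proof}
By (F1), $G(D)$ is a bounded complex of finitely generated free modules
over a principal ideal domain. It is therefore a direct sum of one-term
complexes $\bF_p[X]$ and two-term complexes $\bF_p[X]\to\bF_p[X]$ with
nonzero differential. The number of one-term summands in degree $i$ is the
dimension of $H^i\bigl(C(D)\otimes_A\bF_p(X)\bigr)$. The image of $f'(X)$
in $\bF_p(X)$ is $NX^{N-1}=0$, so lemma~\ref{lem:multiple} applies.
\end{proof}

\begin{prop}\label{prop:rank}
The endomorphism $X^{N-1}$ of $H^i_N(K;\bF_p)$ has rank at least
$\dim\Khr{}^i(K;\bQ)$.
\end{prop}

\begin{proof}
By (\ref{eq:quotient}), each one-term summand of $G(D)$ in degree $i$ gives
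a direct summand $\bF_p[X]/(X^N)$ of $H^i_N(K;\bF_p)$. On such a summand
$X^{N-1}$ has rank one.
\end{proof}

For the deformed homology, lemma~\ref{lem:summand} already settles the
existence of torsion for all knots. We use Kronheimer and Mrowka's
theorem~\cite{KM} that $\dim\Khr(K;\bQ)>1$ for every nontrivial knot.

\begin{cor}
The integral homology of a knot $K$ defined by $f(T)=T^N-1$ has $p$-torsion
if and only if $K$ is nontrivial.
\end{cor}

\begin{proof}
Over $\bQ$ this homology has dimension $N$~\cite{Go,RoW}. Over $\bF_p$ it is
the homology of $G(D)/(X^N-1)G(D)$. By lemma~\ref{lem:summand}, its
dimension is at least $N\dim\Khr(K;\bQ)$. For a nontrivial knot the two
dimensions differ, so there is $p$-torsion. The unknot has homology
$\bZ[X]/(X^N-1)$, which is torsion-free.
\end{proof}

\subsection{The undeformed homology}

\begin{defn}
Write $H^i_N(K;\bZ)$ as a direct sum of cyclic groups of infinite or prime
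power order. A summand is \emph{$p$-small} if it is isomorphic to $\bZ/p^j$
with $1\leq j\leq r$. Let $s^i_p(K)$ be the number of $p$-small summands.
\end{defn}

\noindent If $p^2$ does not divide $N$, then $s^i_p(K)$ is the number of
summands $\bZ/p$.

\begin{thm}\label{thm:main}
Let $L$ be a link adjacent to a knot $K$. Then, for every $i$,
$$s^i_p(K)+s^{i+1}_p(K)\;\geq\;\dim\Khr{}^i(K;\bQ)-\dim H^i_N(L;\bF_p).$$
\end{thm}

\begin{proof}
Put $\Lambda=\bZ/p^{r+1}$. Reduction modulo $p$, and the map
$\bF_p\to\Lambda$ sending $1$ to $N$, induce homomorphisms
$$\rho\colon H^i_N(K;\Lambda)\to H^i_N(K;\bF_p),\qquad
\iota\colon H^i_N(K;\bF_p)\to H^i_N(K;\Lambda).$$
They commute with $X$, and $\iota\rho$ is multiplication by $N$. Hence
\begin{equation}\label{eq:composite}
NX^{N-1}=\iota\circ X^{N-1}\circ\rho
\qquad\text{on }H^i_N(K;\Lambda).
\end{equation}

We claim that
\begin{equation}\label{eq:kercoker}
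\dim\operatorname{coker}\rho=s^{i+1}_p(K)\qquad\text{and}\qquad
\dim\ker\iota=s^i_p(K).
\end{equation}
To see this, forget the action of $X$ and localize at $p$. The complex
$\overline C(D)\otimes\bZ_{(p)}$ is a direct sum of one-term complexes,
contractible complexes, and complexes
$$E_j\colon\quad\bZ_{(p)}\xrightarrow{\ p^j\ }\bZ_{(p)},\qquad j\geq1.$$
On a one-term complex $\rho$ is surjective and $\iota$ is injective.

Suppose $E_j$ lies in degrees $i$ and $i+1$. Its homology in degree $i$
over $\Lambda$ is the kernel of $p^j$ on $\Lambda$. Here $\iota$ is
injective, and $\rho$ is surjective if $j>r$ and zero otherwise. This copy
of $E_j$ contributes $\bZ/p^j$ to $H^{i+1}_N(K;\bZ)$.

Suppose $E_j$ lies in degrees $i-1$ and $i$. Its homology in degree $i$
over $\Lambda$ is $\Lambda/p^j\Lambda$. Here $\rho$ is surjective, and
$\iota$ is injective if $j>r$ and zero otherwise. This copy of $E_j$
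contributes $\bZ/p^j$ to $H^i_N(K;\bZ)$. Adding up the contributions proves
(\ref{eq:kercoker}).

Let $U$ be the image of $NX^{N-1}$ in $H^i_N(K;\Lambda)$. It is a vector
space over $\bF_p$. By (\ref{eq:composite}), (\ref{eq:kercoker}) and
proposition~\ref{prop:rank},
$$\dim U\geq\dim\Khr{}^i(K;\bQ)-s^i_p(K)-s^{i+1}_p(K).$$

By lemma~\ref{lem:factor}, $U$ is a subquotient of the finite abelian
$p$-group $H^i_N(L;\Lambda)$. So $\dim U$ is at most the number of cyclic
summands of that group. Decomposing the complex of $L$ as above shows that
this number is $\dim H^i_N(L;\bF_p)$. The theorem follows.
\end{proof}

\subsection{Three classes of knots}

A diagram is \emph{$A$-adequate} if, in the all-$0$ state of Khovanov's
cube, the two arcs at each crossing lie on different circles. It is
\emph{$B$-adequate} if the same holds in the all-$1$ state. A knot is
\emph{adequate} if it has a diagram with both properties. Reduced
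alternating diagrams have both properties~\cite{LT}.

\begin{thm}\label{thm:adequate}
Suppose a knot $K$ has a $B$-adequate diagram with a positive crossing, or
an $A$-adequate diagram with a negative crossing. Then $H_N(K;\bZ)$ has a
$p$-small summand. In particular, this holds for every nontrivial adequate
knot, and so for every nontrivial alternating knot.
\end{thm}

\begin{proof}
Let $D$ be $B$-adequate with $n_+>0$, and put $i=n_+$. In Khovanov's
complex every edge into the all-$1$ state is a comultiplication. So the
generator of that state with all circles labelled $1$ is not a boundary
(compare~\cite{Kh2}). Hence rational Khovanov homology is nonzero in degree
$i$. The unreduced complex is an extension of two copies of the reduced
one, so $\Khr{}^i(K;\bQ)\neq0$ as well.

Let $L$ be obtained by smoothing a positive crossing of $D$. Its diagram
has $n_+-1$ positive crossings, so $H^i_N(L;\bF_p)=0$. Now apply
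theorem~\ref{thm:main}.

If $D$ is $A$-adequate with $n_->0$, put $i=-n_-$. Every edge out of the
all-$0$ state is a multiplication. The generator with all circles labelled
$X$ is therefore a nonzero cocycle in the lowest degree, and again
$\Khr{}^i(K;\bQ)\neq0$. Smooth a negative crossing and conclude as before.

An adequate diagram of a nontrivial knot has a crossing of one sign or the
other, which proves the last assertion.
\end{proof}

A nontrivial knot is a \emph{ribbon knot of fusion number one} if an
oriented band move turns it into the unlink with two components.

\begin{thm}\label{thm:one}
Let $K$ have unknotting number one, or be a ribbon knot of fusion number
one. Then
$$\sum_i s^i_p(K)\;\geq\;\frac{\dim\Khr(K;\bQ)-1}{2}\;>\;0.$$
\end{thm}

\begin{proof}
An unlink $L$ is adjacent to $K$, and the homology of $L$ lies in degree
zero. Sum the inequality of theorem~\ref{thm:main} over all odd $i$. Each
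$s^j_p(K)$ occurs exactly once, so
$$\sum_j s^j_p(K)\geq\sum_{i\text{ odd}}\dim\Khr{}^i(K;\bQ).$$
The Euler characteristic of $\Khr(K;\bQ)$ is the value of the Jones
polynomial at $1$, which equals $1$. The right-hand side is therefore
$(\dim\Khr(K;\bQ)-1)/2$. This is positive by~\cite{KM}.
\end{proof}

For the trefoil the bound equals $1$ and is attained, since the torsion of
its $sl_N$-homology is cyclic of order $N$ (see~\cite{Va}).

If $N$ is square-free, a $p$-small summand is a copy of $\bZ/p$. Taking one
for each prime $p$ dividing $N$ gives our final statement.

\begin{cor}
Let $K$ be as in theorem~\ref{thm:adequate} or theorem~\ref{thm:one}. If
$N$ is square-free, then the abelian group $\bigoplus_iH^i_N(K;\bZ)$ has a
direct summand $\bZ/N$. In particular, Khovanov's $sl_3$-homology of $K$
has a direct summand $\bZ/3$.
\end{cor}

\begin{rem}
The argument does not iterate. For $m\geq2$ crossing changes,
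lemma~\ref{lem:factor} only gives a factorization of $(NX^{N-1})^m$, which
is zero. This is why the case of an arbitrary nontrivial knot is not
settled here. Theorem~\ref{thm:main} does constrain a counterexample $K$:
every link adjacent to $K$ must have nonzero $sl_N$-homology modulo $p$ in
every degree in which $\Khr(K;\bQ)$ is nonzero.
\end{rem}

\end{document}
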